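# Suleimanov–Talanov Focusing of Soliton Ensembles via the Maximum Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckingham, Jenkins and Miller proved that semiclassical soliton ensembles approximate initial data of Talanov type, and that under the focusing nonlinear Schrödinger hierarchy they concentrate into the rogue wave of infinite order. We give elementary proofs of both theorems, using the fact that the soliton matrix is, up to a diagonal factor, a product of contractions. The focusing theorem follows from one application of Cauchy's formula, which also constructs the limiting wave. The approximation theorem follows from a scalar comparison principle. Neither proof uses a vanishing lemma, a singular integral equation or a matrix parametrix. Outside the support of the data, the error bound $O(\epsilon^2)$ improves to $O(e^{-c/\sqrt\epsilon})$.

## 1. Introduction

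The formal limit $\epsilon\to0$ of the focusing nonlinear Schrödinger (NLS) equation
$$
i\epsilon\psi_{t_2}+\tfrac12\epsilon^2\psi_{xx}+|\psi|^2\psi=0
$$
has solutions, found by Talanov [Ta], whose semicircular amplitude collapses to a point in finite time. Suleimanov [Su] predicted that dispersion replaces the collapse by a particular solution $\Psi$, now called the rogue wave of infinite order [BLM].

Buckingham, Jenkins and Miller [BJM] established this picture for the whole NLS hierarchy, using the soliton ensembles of [KMM]. Their main result, Theorem 2.2 below, says that the ensemble converges to $\Psi$ near each focal point. Its companion, Theorem 2.1, identifies the initial value of the ensemble and occupies most of their paper. We reprove both at full strength.

| Step | In [BJM] | Here |
|---|---|---|
| Existence of the ensemble and of $\Psi$ | Zhou's vanishing lemma | A finite product and its limit |
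| Convergence to $\Psi$ | Pole removal, refactorization of a jump, small-norm theory | Cauchy's formula |
| Initial value in the support | Steepest descent, matrix parametrices, a model problem at the origin solved by Fredholm theory | Two scalar inequalities |
| Product over the eigenvalues | Eight asymptotic propositions | One scalar gluing lemma |
| Initial value off the support | A further small-norm analysis | A sum of positive terms |

No result of [BJM] is assumed. We use basic complex analysis, including the Plemelj formula, and the classical asymptotics of Airy functions. **The proof of Theorem 2.2 consists of Lemma 3.1 and Section 6**, which can be read on their own.

**Note 1.** The closest related work is by Gkogkou, Mazzuca and McLaughlin [GMM]. They obtain $\Psi$ from random NLS multisolitons of maximal amplitude, using the Darboux method and a reduction to a model Riemann–Hilbert problem. A lattice analogue appears in [AK]. The matrix $\mathbf V_N$ in Section 6 is, up to conjugation, the jump reached in [BJM, §6]. The difference here is that an a priori bound makes perturbation theory unnecessary. Piorkowski [Pi] used a priori bounds to avoid local parametrices in another setting.

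**Note 2.** Several ingredients are known. Lemma 3.1 is the Darboux, or Blaschke–Potapov, product [Po]. Positivity of the norming constants underlies the Lax–Levermore analysis in [EJLM], and Lemma 3.2 contains a squared-eigenfunction trace formula. The functions $L,g,h$ and the factor $1+q$ come from [KMM, Mi, BJM]. The Airy functions are combined as in Langer's turning-point method [Ol]. Trial functions that discretize a potential are familiar from weighted approximation [To].

## 2. Preliminary material and results

### 2.1. Semiclassical soliton ensembles

**Definition 2.1** (Semicircular Klaus–Shaw potentials). Such a potential $A$ vanishes outside $[X_-,X_+]$ and equals $u(x)\sqrt{(X_+-x)(x-X_-)}$ on that interval, where $u$ is positive and analytic on the closed interval. It has a single critical point $x_0\in(X_-,X_+)$, and $A''(x_0)<0$. We write $A_{\max}=A(x_0)$.

In [BJM] the single-lobe condition is worded as uniqueness of the maximizer, and is used in the form just stated (see their Appendix B). Our proof of Theorem 2.2 needs only strict monotonicity on each side of $x_0$.

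For $0<s<A_{\max}$, let $x_-(s)<x_+(s)$ be the roots of $A(x)=s$, and set
$$
I_-(s)=\int_{X_-}^{x_-(s)}\sqrt{s^2-A(y)^2}\,dy,\qquad I_+(s)=\int_{x_+(s)}^{X_+}\sqrt{s^2-A(y)^2}\,dy .
$$
The phase and tail integrals are
$$
\Phi(is)=\int_{x_-(s)}^{x_+(s)}\sqrt{A(y)^2-s^2}\,dy,\qquad \Xi(is)=(X_++X_-)s+I_-(s)-I_+(s).
$$
Given $N\in\mathbb N$, define $\epsilon=\epsilon_N$ and $s_0>\dots>s_{N-1}>0$ by
$$
\Phi(0)=N\pi\epsilon,\qquad \Phi(is_n)=(n+\tfrac12)\pi\epsilon. \tag{2.1}
$$
For real $x$ and $\mathbf t=(t_2,\dots,t_M)$, put
$$
a(\lambda)=\prod_{n=0}^{N-1}\frac{\lambda-is_n}{\lambda+is_n},\qquad Q(\lambda)=\lambda x+\sum_{m=2}^M\lambda^mt_m,\qquad \beta_n=(-1)^{n+1}e^{[\Xi(is_n)+2iQ(is_n)]/\epsilon}.
$$

**Riemann–Hilbert Problem 2.1** (Soliton ensemble). Find a rational $2\times2$ matrix $\mathbf M(\lambda)$ with $\mathbf M(\infty)=\mathbb I$, whose only poles are simple poles at the points $\pm is_n$, such that with $c_n=\beta_n/a'(is_n)$,
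$$
\operatorname*{Res}_{is_n}\mathbf M=\lim_{\lambda\to is_n}\mathbf M\begin{pmatrix}0&0\\c_n&0\end{pmatrix},\qquad
\operatorname*{Res}_{-is_n}\mathbf M=\lim_{\lambda\to-is_n}\mathbf M\begin{pmatrix}0&-c_n^*\\0&0\end{pmatrix}.
$$

The *semiclassical soliton ensemble* is the $N$-soliton solution of the hierarchy given by
$$
\widetilde\psi(x,\mathbf t)=2i\lim_{\lambda\to\infty}\lambda M_{12}(\lambda).
$$

Throughout, $N$ is large, and $C,c$ are positive constants independent of $N$. A star denotes entrywise complex conjugation, $\sigma_j$ are the Pauli matrices, and $\mathbf M_1,\mathbf M_2$ are the columns of $\mathbf M$. Matrix norms are Euclidean operator norms.

### 2.2. Results

**Theorem 2.1** (Initial accuracy; cf. [BJM, Theorem 2.1]). *Let $A$ be a semicircular Klaus–Shaw potential. Uniformly on compact subsets of $(X_-,X_+)\setminus\{x_0\}$,*
$$
\widetilde\psi(x,\mathbf 0)=A(x)+O(\epsilon^{1/2}).
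$$
*For all $x\notin[X_-,X_+]$,*
$$
0<\widetilde\psi(x,\mathbf 0)\le C\exp\big(-c\,\epsilon^{-1/2}\operatorname{dist}(x,[X_-,X_+])\big).
$$
*In particular, $\widetilde\psi(x,\mathbf 0)=O(\epsilon^2)$ locally uniformly outside the support.*

To describe the limit at a focus, take real $X$ and $\mathbf T=(T_2,\dots,T_M)$, and set
$$
\theta(\Lambda)=X\Lambda+\sum_{m=2}^MT_m\Lambda^m,\qquad \mathbf V[b]=\frac1{\sqrt2}\begin{pmatrix}1&b\\-b^{-1}&1\end{pmatrix}.
$$

**Riemann–Hilbert Problem 2.2** (Rogue wave of infinite order). Find $\mathbf R(\Lambda)$, analytic for $|\Lambda|\ne1$, with $\mathbf R(\infty)=\mathbb I$. Its boundary values $\mathbf R_+$ from outside and $\mathbf R_-$ from inside must be continuous and satisfy
$$
\mathbf R_+=\mathbf R_-\mathbf V_\infty,\qquad \mathbf V_\infty:=\mathbf V\big[e^{-2i\theta(\Lambda)-4i/\Lambda}\big].
$$

Since $\det\mathbf V_\infty=1$, Liouville's theorem gives uniqueness. Existence is proved in Section 6. Define $\Psi(X,\mathbf T)=2i\lim_{\Lambda\to\infty}\Lambda R_{12}(\Lambda)$.

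**Theorem 2.2** (Suleimanov–Talanov focusing; [BJM, Theorem 2.2]). *Let $A$ be a semicircular Klaus–Shaw potential for which*
$$
\Phi(\lambda)=\sum_{j=0}^{\mathcal P}\Phi_j\lambda^{2j},\qquad \Xi(\lambda)=i\sum_{j=1}^{\mathcal Q}\Xi_j\lambda^{2j-1},
$$
*and let $M=\max\{2\mathcal P,2\mathcal Q-1\}$. Fix $K\in\mathbb Z$. Reading absent coefficients as zero, define*
$$
x^\circ=-\tfrac12\Xi_1,\qquad t^\circ_{2j}=-\tfrac12(2K+1)\Phi_j,\qquad t^\circ_{2j-1}=-\tfrac12\Xi_j,\qquad \nu=\frac1{2\pi}\int_0^{A_{\max}}\Phi(is)\,ds .
$$
*Then at the points*
$$
x=x^\circ+\frac{\epsilon^2}{\nu}X,\qquad t_m=t_m^\circ+\frac{\epsilon^{m+1}}{\nu^m}T_m, \tag{2.2}
$$
*we have, uniformly for bounded $(X,\mathbf T)$,*
$$
\widetilde\psi(x,\mathbf t)=i(-1)^{K+N}\frac\nu\epsilon\,\Psi(X,\mathbf T)+O(1).
$$

## 3. General properties of the ensemble

### 3.1. An a priori bound

**Lemma 3.1.** *Problem 2.1 has a unique solution. It has the form $\mathbf M=\mathbf B\operatorname{diag}(a^{-1},1)$, where $\mathbf B$ is analytic with $\|\mathbf B\|\le1$ for $\operatorname{Im}\lambda\ge0$, and*
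$$
\mathbf B_1(is_n)=\beta_n\mathbf B_2(is_n). \tag{3.1}
$$
*Moreover $\mathbf M\in SU(2)$ for real $\lambda$, and*
$$
\mathbf M(\lambda)=\sigma_2\mathbf M(\lambda^*)^*\sigma_2,\qquad \|\mathbf M^{\pm1}\|\le\max\{|a|,|a|^{-1}\}. \tag{3.2}
$$

*Proof.* Starting from $\mathbf B^{(0)}=\mathbb I$, define
$$
\mathbf B^{(n+1)}(\lambda)=\Big(\mathbb I-\Pi_n+\frac{\lambda-is_n}{\lambda+is_n}\Pi_n\Big)\mathbf B^{(n)}(\lambda),
$$
where $\Pi_n$ projects orthogonally onto the span of the nonzero vector $\mathbf B^{(n)}(is_n)(1,-\beta_n)^\top$. The new factor annihilates this vector at $\lambda=is_n$. It is unitary on $\mathbb R$ and contractive above $\mathbb R$.

Thus $\mathbf B=\mathbf B^{(N)}$ has the stated properties, and $\det\mathbf B=a$. Hence $\mathbf M\in SU(2)$ on $\mathbb R$, and the symmetry in (3.2) follows by continuation. The residue conditions and the bound on $\mathbf M$ are immediate in the upper half-plane, and the symmetry gives them in the lower one. Also $\|\mathbf M^{-1}\|=\|\mathbf M\|$ because $\det\mathbf M=1$.

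If $\mathbf N$ is another solution, the residue conditions make $\mathbf N\mathbf M^{-1}$ entire, so it equals $\mathbb I$. ∎

### 3.2. A comparison principle at $\mathbf t=\mathbf 0$

Until the end of Section 5, take $\mathbf t=\mathbf 0$ and regard $\mathbf M$ and $a$ as functions of $s=-i\lambda$. Call a function *real* if $f(s^*)=f(s)^*$.

The $\beta_n$ are now real, so the product above is real. Therefore
$$
M_{11}(s)=M_{22}(-s),\qquad M_{21}(s)=-M_{12}(-s),\qquad M_{12}(s)=-\frac{\widetilde\psi}{2s}+O(s^{-2}). \tag{3.3}
$$
Since $a'(s_n)$ has sign $(-1)^n$,
$$
\operatorname*{Res}_{s_n}\mathbf M_1=-\kappa_n\mathbf M_2(s_n),\qquad \kappa_n:=-\frac{\beta_n}{a'(s_n)}>0. \tag{3.4}
$$

**Lemma 3.2.** *The weights $w_n=\kappa_n|\mathbf M_2(s_n)|^2$ satisfy*
$$
0<w_n\le\kappa_n,\qquad \widetilde\psi=2\sum_nw_n,\qquad \sum_n\frac{w_n}{s_n^2}\le\frac1{s_{N-1}} .
$$

*Proof.* We have $|\mathbf M_2(s_n)|=|\mathbf B_2(s_n)|\le1$. This vector is nonzero, since otherwise (3.1) would give $\det\mathbf B$ a double zero.

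By (3.3) and (3.4), the rational function $\mathbf M_1^\top\mathbf M_2$ is odd, vanishes at infinity, and has residue $-w_n$ at $s_n$. Hence
$$
\mathbf M_1^\top\mathbf M_2=-\sum_n\frac{2sw_n}{s^2-s_n^2}.
$$
The coefficient of $1/s$ gives the formula for $\widetilde\psi$. At $s=is_{N-1}$ both columns are unit vectors, so
$$
\sum_n\frac{2s_{N-1}w_n}{s_{N-1}^2+s_n^2}\le1.
$$
The last assertion follows because $s_{N-1}\le s_n$. ∎

**Proposition 3.3** (Comparison principle). *Let $f_1,f_2$ be real rational functions with $f_j(\infty)=1$ and $|f_j|\le1$ on $i\mathbb R$. In $\operatorname{Re}s>0$, suppose that $f_2$ has no poles and that $f_1$ has at most simple poles at the $s_n$. For either choice of sign, define $m$ and $r_n$ by*
$$
f_1f_2=1-\frac ms+O(s^{-2}),\qquad r_n=\operatorname*{Res}_{s_n}f_1\pm\kappa_nf_2(s_n).
$$
*Then*
$$
\pm\widetilde\psi\le m+\Big(\frac8{s_{N-1}}\sum_n\frac{s_n^2r_n^2}{\kappa_n}\Big)^{1/2}. \tag{3.5}
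$$

*Proof.* Consider
$$
G=(f_1,\pm f_2)\,\mathbf M^{-1}\begin{pmatrix}1\\ \pm1\end{pmatrix}=f_1(M_{22}\mp M_{12})+f_2(M_{11}\mp M_{21}).
$$
Unitarity gives $|G|\le2$ on $i\mathbb R$. By (3.3), $G=2+(\pm\widetilde\psi-m)/s+O(s^{-2})$. By (3.4), its residue at $s_n$ is the real number $R_n=r_n(M_{22}\mp M_{12})(s_n)$, and $R_n^2\le2r_n^2w_n/\kappa_n$.

Subtracting $\sum_n2sR_n/(s^2-s_n^2)$ removes the poles in the right half-plane and does not change the real part on $i\mathbb R$. By the maximum principle, the difference is at most $2$ for $s>0$. Letting $s\to+\infty$ gives
$$
\pm\widetilde\psi\le m+2\sum_nR_n.
$$
Cauchy–Schwarz and the last bound of Lemma 3.2 give (3.5). ∎

### 3.3. Gluing and the norming constants

Write $S(s)=\Phi(is)$ and $z=s^2$. The function $\operatorname{sgn}(y-x_0)\sqrt{A_{\max}^2-A(y)^2}$ is analytic with positive derivative on $[X_-,X_+]$. If $Y$ is its inverse, then
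$$
\frac{dS}{dz}=-\frac12\int_0^\pi Y'\Big(\sqrt{A_{\max}^2-z}\,\cos\vartheta\Big)d\vartheta .
$$
The integral is even in the square root. So $S$ is analytic in $z$ near $[0,A_{\max}^2]$, with negative derivative on that interval. Consequently
$$
-S'(s)\asymp s,\qquad s_{N-1-j}^2\asymp(j+\tfrac12)\epsilon. \tag{3.6}
$$

Take $s_*\in[c,A_{\max}]$ with $S(s_*)\in\pi\epsilon\mathbb Z$. Then $|s_n-s_*|\ge c\epsilon$ for all $n$. For a small fixed $\eta>0$, let
$$
U=\{s:\ \operatorname{Re}s>0,\quad 0<\operatorname{Re}z<s_*^2,\quad |\operatorname{Im}z|<\eta\}.
$$
This domain is a rectangle in the variable $z$. By the Cauchy–Riemann equations, $q:=e^{-2iS/\epsilon}$ satisfies
$$
|q|\le e^{-c\operatorname{Im}z/\epsilon}\ \text{ on the upper half of }\overline U,\qquad q(0)=q(s_*)=1. \tag{3.7}
$$

**Definition 3.1** (Matched pairs). Real functions $F,P$ are *matched* on $U$ if the following hold.

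1. $F$ is analytic off $[-s_*,s_*]$ and bounded near $0$ and $\pm s_*$. Also $F(\infty)=1$ and $F(s)F(-s)=1$.
2. $P$ is meromorphic in $U$ and extends continuously, without zeros, to $\partial U$.
3. $P=Fe^\ell$ on $\partial U\setminus\{0,s_*\}$, where $\ell(t^*)=\ell(t)^*$, $\ell$ is Lipschitz in arc length along the arc $\partial U\setminus\{0\}$, and
$$
|\ell(t)|\le C\epsilon-C\log\big(1-e^{-c|\operatorname{Im}t^2|/\epsilon}\big). \tag{3.8}
$$

Only (3.8) is required to be uniform in $\epsilon$.

**Lemma 3.4** (Gluing). *For a matched pair, there is a real rational function $f$ with $f(s)f(-s)=1$ such that $f=Pe^k$ in $U$ and $f=Fe^k$ in $\{\operatorname{Re}s>0\}\setminus\overline U$. The function $k$ is real and analytic in these two regions, and $k=d/s+O(s^{-3})$ at infinity. Moreover*
$$
d=O(\epsilon^{1/2}),\qquad k(s_n)=\frac d{s_n}+O\Big(\frac{\epsilon}{s_n^2|s_*-s_n|}\Big)=O(1). \tag{3.9}
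$$

The proof is in Appendix A. Note that $|f|=1$ on $i\mathbb R$.

**Lemma 3.5** (Norming constants). *Let $p(s)=I_+(s)+(x-X_+)s$. For every real $x$,*
$$
\kappa_n=\frac{\epsilon}{2|S'(s_n)|}\,e^{-2p(s_n)/\epsilon-k_0(s_n)}, \tag{3.10}
$$
*where $k_0$ is independent of $x$ and satisfies (3.9) with $s_*=A_{\max}$ and a constant $d_0$.*

*Proof.* Take $s_*=A_{\max}$, and cut $\sqrt{s^2-A^2}\sim s$ along $[-A,A]$. Define
$$
L(s)=\int_{X_-}^{X_+}\big(s-\sqrt{s^2-A(y)^2}\big)dy,\qquad F_0=e^{-L/\epsilon}.
$$
In the upper half of $U$, set $P_0=F_0(1+q)$.

The boundary value of $L$ from above on $(0,A_{\max})$ is $\bar L-iS$, where $\bar L=(X_+-X_-)s-I_--I_+$. On that interval, therefore,
$$
P_0=2e^{-\bar L/\epsilon}\cos(S/\epsilon).
$$
Schwarz reflection extends $P_0$ to $U$. By (3.7), the pair $F_0,P_0$ is matched, with $\ell=\log(1+q)$ on the upper boundary. The zeros of $P_0$ are simple and are exactly the $s_n$.

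The function given by Lemma 3.4 is thus $a$ itself, so $a=P_0e^{k_0}$ in $U$. Differentiate at $s_n$ and use (3.4) together with $\Xi(is)+\bar L(s)-2xs=-2p(s)$. ∎

## 4. Proof of Theorem 2.1 for $x\in(X_-,X_+)\setminus\{x_0\}$

Reflecting both the potential and the point $x$ preserves the $s_n$ and inverts the $\beta_n$. This replaces $\mathbf B$ by $\sigma_1\mathbf B\sigma_1$, which leaves $\widetilde\psi$ unchanged by (3.3). It therefore suffices to take $x$ in a compact interval $J\subset(x_0,X_+)$.

Put $\alpha=A(x)$. Choose $s_*$ as in §3.3, within $O(\epsilon)$ of a fixed point of $(\max_JA,A_{\max})$. All estimates below are uniform on $J$. We apply Proposition 3.3 once with each sign.

### 4.1. The trial functions

Define
$$
g(s)=\int_x^{X_+}\big(s-\sqrt{s^2-A(y)^2}\big)dy,\qquad h=g+p,\qquad \gamma(s)=\Big(\frac{s-\alpha}{s+\alpha}\Big)^{1/4}.
$$
The function $\mu(z)=-\frac{d}{dz}x_+(\sqrt z)$ is positive and analytic on $[0,A_{\max}^2)$. Since
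$$
I_+(s)=s^3\int_0^1\sqrt{1-t}\,\mu(tz)\,dt,
$$
$p$ is analytic on $\overline U$ when $\eta$ is small. For $\alpha<s<A_{\max}$,
$$
h=\int_{x_+(s)}^x\sqrt{s^2-A(y)^2}\,dy=\int_{\alpha^2}^z\sqrt{z-r}\,\mu(r)\,dr=\tfrac23\zeta^{3/2}, \tag{4.1}
$$
where
$$
\zeta=(z-\alpha^2)E(z),\qquad E(z)=\Big(\tfrac32\int_0^1\sqrt{1-t}\,\mu\big(\alpha^2+t(z-\alpha^2)\big)dt\Big)^{2/3}.
$$
Here $E$ is positive and analytic on $[0,A_{\max}^2)$, so $h=\frac23\zeta^{3/2}$ throughout $U\setminus(0,\alpha]$.

Set $\xi=\epsilon^{-2/3}\zeta$. The function $\xi^{1/4}/\gamma=\epsilon^{-1/6}(s+\alpha)^{1/2}E^{1/4}$ is analytic and nonzero on $\overline U$. We can therefore define real functions, analytic on $\overline U$, by
$$
(\mathcal A,\mathcal B)=\begin{cases}\sqrt\pi\,\gamma\,\xi^{-1/4}\,(\operatorname{Ai}'(\xi),\operatorname{Bi}'(\xi))&\text{for the upper sign},\\[2pt] \sqrt\pi\,\gamma^{-1}\xi^{1/4}\,(\operatorname{Ai}(\xi),\operatorname{Bi}(\xi))&\text{for the lower sign}.\end{cases}
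$$

At $s=0$ we have $\xi=-\big(\frac3{2\epsilon}\int_x^{X_+}A\big)^{2/3}$, which is strictly monotone in $x$. For each $N$, then, $\mathcal A(0)\mathcal B(0)\ne0$ except at finitely many $x\in J$. We may omit those points, because $\widetilde\psi$ is continuous in $x$ and our estimates are uniform.

**Lemma 4.1.** *For small fixed $\eta$, both of the following pairs are matched on $U$:*
$$
\begin{aligned}
F_1&=\gamma^{\pm1}e^{g/\epsilon},&\qquad P_1&=e^{-p/\epsilon}\big(\mathcal B+\mathcal A\tan(S/\epsilon)\big),\\
F_2&=\gamma^{\pm1}e^{-g/\epsilon},&P_2&=\mp2e^{p/\epsilon}\mathcal A .
\end{aligned}
$$

The proof is in Appendix B.

Lemma 3.4 now gives two rational functions, with exponents $k_1,k_2$ and constants $d_1,d_2$. Choose $b_1,b_2\ge0$ of size $O(\epsilon^{1/2})$ such that
$$
d_1-b_1=d_2-b_2-d_0.
$$
Multiply the $j$th function by $s/(s+b_j)$ and call the result $f_j$. This replaces $k_j$ by $\hat k_j=k_j-\log(1+b_j/s)$.

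For $s>0$ we have $\log(1+b_j/s)=b_j/s+O(\epsilon/s^2)$. So (3.9) gives $\hat k_j(s_n)=O(1)$ for all $n$, and
$$
(\hat k_1-\hat k_2+k_0)(s_n)=O\Big(\frac\epsilon{s_n^2(s_*-s_n)}\Big),\qquad s_n<s_*. \tag{4.2}
$$

By (3.7), the poles of $\tan(S/\epsilon)$ in $U$ are exactly the $s_n<s_*$, and they are simple. Hence $f_1,f_2$ satisfy the hypotheses of Proposition 3.3. Since $F_1F_2=\gamma^{\pm2}=1\mp\alpha/s+O(s^{-2})$,
$$
m=\pm\alpha+O(\epsilon^{1/2}). \tag{4.3}
$$

### 4.2. The residuals

For $s_n<s_*$, the residue of $\tan(S/\epsilon)$ is $\epsilon/|S'(s_n)|$. By (3.10),
$$
r_n=\frac{\epsilon}{|S'|}\,e^{-p/\epsilon}\mathcal A\,\big(e^{\hat k_1}-e^{\hat k_2-k_0}\big)\Big|_{s=s_n}.
$$
Using (3.6) and (4.2), we obtain
$$
\frac{s_n^2r_n^2}{\kappa_n}\le C\,\frac{\epsilon^3\mathcal A(s_n)^2}{s_n^3(s_*-s_n)^2}.
$$
For real $\xi$, the Airy asymptotics recalled in Appendix B give $|\operatorname{Ai}(\xi)|\le C(1+|\xi|)^{-1/4}$ and $|\operatorname{Ai}'(\xi)|\le C(1+|\xi|)^{1/4}$. We split the sum in (3.5) into four ranges.

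- For $s_n\le\alpha/2$, we have $\mathcal A=O(1)$. By (3.6), the contribution is at most $C\epsilon^{3/2}\sum_{j\ge0}(j+\frac12)^{-3/2}$.
- For $\alpha/2<s_n\le(\alpha+s_*)/2$, we have $\mathcal A=O(\epsilon^{-1/6})$. The contribution is $O(N\epsilon^{8/3})=O(\epsilon^{5/3})$.
- For $(\alpha+s_*)/2<s_n<s_*$, we have $\mathcal A=O(e^{-c/\epsilon})$ and $s_*-s_n\ge c\epsilon$. The contribution is exponentially small.
- For $s_n>s_*$, the function $f_1$ has no pole. Thus $r_n^2/\kappa_n=\kappa_nf_2(s_n)^2\le Ce^{-2h(s_n)/\epsilon}$, which is exponentially small by (4.1).

The whole sum is $O(\epsilon^{3/2})$, while $s_{N-1}\ge c\epsilon^{1/2}$. Hence (3.5) and (4.3) give
$$
\pm\widetilde\psi(x,\mathbf 0)\le\pm A(x)+C\epsilon^{1/2}
$$
for both signs. ∎

## 5. Proof of Theorem 2.1 for $x<X_-$ and $x>X_+$

By reflection, assume $x>X_+$. Then $p(s)\ge(x-X_+)s$. Lemmas 3.2 and 3.5, together with (3.6), give
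$$
0<\widetilde\psi(x,\mathbf 0)\le2\sum_n\kappa_n\le Ce^{-2(x-X_+)s_{N-1}/\epsilon}\sum_n\frac\epsilon{s_n}\le Ce^{-c(x-X_+)/\sqrt\epsilon}.
$$
This completes the proof of Theorem 2.1. ∎

## 6. Dispersive regularization: proof of Theorem 2.2

We return to the variable $\lambda$. Take $(x,\mathbf t)$ as in (2.2), and set $\Lambda=\epsilon\lambda/\nu$ and $\omega=i(-1)^{K+N}$. All estimates are uniform for bounded $(X,\mathbf T)$.

**The data near the focus.** The definition of $(x^\circ,\mathbf t^\circ)$ says that
$$
\Xi(\lambda)+2iQ(\lambda)=-i(2K+1)\big(\Phi(\lambda)-\Phi(0)\big)+2i\epsilon\,\theta(\Lambda).
$$
By (2.1), it follows that
$$
\beta_n=\omega\,e^{2i\theta(i\epsilon s_n/\nu)}. \tag{6.1}
$$

Also by (2.1), the number of $s_n$ exceeding $s$ differs from $\Phi(is)/(\pi\epsilon)$ by at most $\frac12$. Integrating over $0<s<A_{\max}$ shows that
$$
\delta_N:=\Big|\epsilon\sum_ns_n-2\nu\Big|+\epsilon^2=O(\epsilon).
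$$
Expanding the logarithm of each factor of $a$, we get for $|\Lambda|\ge\frac12$
$$
a_N(\Lambda):=a(\nu\Lambda/\epsilon)=\exp\Big(-\frac{2i\epsilon}{\nu\Lambda}\sum_ns_n+O(N\epsilon^3)\Big)=e^{-4i/\Lambda}+O(\delta_N). \tag{6.2}
$$

**An entire matrix.** With $\mathbf D=\operatorname{diag}(1,\omega)$, define
$$
\mathbf R_N(\Lambda)=\mathbf D\,\mathbf M(\nu\Lambda/\epsilon)\,\mathbf D^{-1},\qquad \mathbf V_N=\mathbf V\big[e^{-2i\theta}a_N\big].
$$
Since $\omega^{-1}=-\omega$, multiplication gives, column by column,
$$
\mathbf R_N\mathbf V_N^{-1}=\frac{\mathbf D}{\sqrt2}\Big(\frac{\mathbf B_1-\omega e^{2i\theta}\mathbf B_2}{a},\ \ -e^{-2i\theta}\mathbf B_1-\omega\mathbf B_2\Big).
$$
By (3.1) and (6.1), this matrix has no poles in the closed upper half-plane. It lies in $SU(2)$ on the real axis, so it has the symmetry in (3.2). It is therefore entire.

**Cauchy's formula.** For two indices $N,N'$, the matrix $\mathbf R_N\mathbf R_{N'}^{-1}$ is analytic for $|\Lambda|\ge\frac12$ and equals $\mathbb I$ at infinity. Apply the exterior Cauchy formula to it, and subtract the entire function $\mathbf R_N\mathbf V_N^{-1}\mathbf V_{N'}\mathbf R_{N'}^{-1}$ under the integral. For $|\Lambda|\ge1$ this gives
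$$
\mathbf R_N(\Lambda)\mathbf R_{N'}(\Lambda)^{-1}-\mathbb I=\frac1{2\pi i}\oint_{|w|=1/2}\frac{\big[\mathbf R_N(\mathbb I-\mathbf V_N^{-1}\mathbf V_{N'})\mathbf R_{N'}^{-1}\big](w)}{\Lambda-w}\,dw .
$$
By (3.2) and (6.2), the matrices $\mathbf R_N^{\pm1}$ are bounded on $|\Lambda|\ge\frac12$, independently of $N$. By (6.2), $\mathbf V_N^{\pm1}=\mathbf V_\infty^{\pm1}+O(\delta_N)$ on $\frac12\le|\Lambda|\le1$. Hence
$$
\mathbf R_N-\mathbf R_{N'}=O(\delta_N+\delta_{N'}),\qquad|\Lambda|\ge1.
$$

Thus $\mathbf R_N$ converges uniformly on $|\Lambda|\ge1$ to a limit $\mathbf R_+$, with error $O(\delta_N)$. The entire functions $\mathbf R_N\mathbf V_N^{-1}$ then converge uniformly on the unit circle. By the maximum principle they converge on the closed disk, to a limit $\mathbf R_-$. On the circle, $\mathbf R_+=\mathbf R_-\mathbf V_\infty$, so these limits solve Problem 2.2.

Finally, $M_{12}=\omega\,(\mathbf R_N)_{12}$. Taking the coefficient of $\Lambda^{-1}$, by integration over the unit circle, gives
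$$
\widetilde\psi(x,\mathbf t)=\omega\,\frac\nu\epsilon\,\big(\Psi(X,\mathbf T)+O(\delta_N)\big).
$$
Since $\delta_N=O(\epsilon)$, Theorem 2.2 follows. ∎

**Remark 6.1.** The error in Theorem 2.2 is in fact $O(\epsilon^{1/2})$. The proof of Lemma 3.5 gives $a=e^{-L/\epsilon+k_0}$ near $s=\infty$, and hence $2\sum_ns_n=\frac1{2\epsilon}\int A^2-d_0$. Fubini's theorem gives $\nu=\frac18\int A^2$. So $\delta_N=O(\epsilon^{3/2})$.

## Appendix A. Proof of Lemma 3.4

Orient $\partial U$ positively and set
$$
k(s)=\frac1{\pi i}\oint_{\partial U}\frac{s\,\ell(t)}{s^2-t^2}\,dt,\qquad d=\frac1{\pi i}\oint_{\partial U}\ell(t)\,dt .
$$
Then $k$ is real and odd, and $k=d/s+O(s^{-3})$ at infinity.

Since $\ell$ is Lipschitz, $k$ has continuous boundary values on $\partial U\setminus\{0\}$ and grows at most logarithmically at $0$. By the Plemelj formula, its exterior boundary value exceeds its interior one by $\ell$. Hence $Pe^k$ and $Fe^k$ join to form a meromorphic function $f$ in the right half-plane. The singularity at $s_*$ is removable because $f$ is bounded there.

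Near $i\mathbb R\setminus\{0\}$ and near infinity, $Fe^k$ is analytic and satisfies $f(s)f(-s)=1$. This identity extends $f$ meromorphically to the sphere minus the origin. At the origin $f$ grows at most like a power, so $f$ is rational.

Integrating (3.8) over the sides of the rectangle in the variable $t^2$ gives
$$
\oint|\ell|\,|t|\,|dt|=O(\epsilon),\qquad \oint|\ell|\,|dt|=O(\epsilon^{1/2}).
$$
The second estimate bounds $d$. For $0<s\le A_{\max}$ with $s\ne s_*$, write
$$
k(s)-\frac ds=\frac1{\pi i}\oint\frac{t^2\ell(t)}{s(s^2-t^2)}\,dt .
$$
On the side $\operatorname{Re}t^2=0$ we have $|s^2-t^2|\ge s|t|$. On the other three sides, $|s^2-t^2|\ge c|s_*-s|$. The integral is therefore $O\big(\epsilon/(s^2|s_*-s|)\big)$.

The bound $k(s_n)=O(1)$ follows from $s_n^2\ge c\epsilon$, $|s_n-s_*|\ge c\epsilon$ and $s_*\ge c$. ∎

## Appendix B. Proof of Lemma 4.1

Condition 1 of Definition 3.1 holds because $g$ and $\log\gamma$ are odd and $0<\alpha<s_*$. By reality, it suffices to check conditions 2 and 3 on the upper half of $\partial U$. We work in the $z$-rectangle and write $v=\operatorname{Im}z\in[0,\eta]$.

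**Signs of the exponents.** Differentiating (4.1) and continuing analytically gives
$$
E^{1/2}\frac{d\zeta}{dz}=\frac12\int_0^1\frac{\mu(\alpha^2+t(z-\alpha^2))}{\sqrt{1-t}}\,dt>0,\qquad 0\le z\le s_*^2 .
$$
So $\operatorname{Im}\zeta\ge cv$ for small $\eta$. On the top and right sides, then, $0\le\arg\xi\le\pi-c$. In the disk $|z|\le2\eta$, the argument of $\xi$ is close to $\pi$. On all these sets, $|\xi|\ge c\epsilon^{-2/3}$.

For $0\le z\le\alpha^2$, the boundary values from above are
$$
h=-i\int_x^{x_+(s)}\sqrt{A(y)^2-z}\,dy,\qquad h+iS=i\int_{x_-(s)}^x\sqrt{A(y)^2-z}\,dy .
$$
For $z\ge\alpha^2$, the function $h$ is real and nonnegative. Thus on $[0,s_*^2]$ we have $\operatorname{Re}(h+iS)\ge0$ and
$$
\partial_v\operatorname{Re}(h+iS)=-\operatorname{Im}\frac d{dz}(h+iS)\ge c.
$$
Similarly, $\partial_v\operatorname{Re}h\le-c$ at $z=0$. The derivative $dh/dz=\zeta^{1/2}\,d\zeta/dz$ is continuous on the closed upper half-rectangle, jointly with $x\in J$. For small $\eta$ we conclude that
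$$
\begin{aligned}
\operatorname{Re}(h+iS)&\ge c&&\text{on the top and right sides},\\
\operatorname{Re}(h+iS)&\ge cv\quad\text{and}\quad\operatorname{Re}h\le-cv&&\text{on the left side}.
\end{aligned}\tag{B.1}
$$

**Airy asymptotics.** By [DLMF, 9.7.5, 9.7.6, 9.2.11], as $\xi\to\infty$,
$$
\begin{aligned}
2\sqrt\pi\operatorname{Ai}(\xi)&\sim\xi^{-1/4}e^{-\frac23\xi^{3/2}},&&-\pi<\arg\xi<\pi,\\
\sqrt\pi(\operatorname{Bi}-i\operatorname{Ai})(\xi)&\sim\xi^{-1/4}e^{\frac23\xi^{3/2}},&&-\tfrac\pi3<\arg\xi<\tfrac{5\pi}3,\\
\sqrt\pi(\operatorname{Bi}+i\operatorname{Ai})(\xi)&\sim i\xi^{-1/4}e^{-\frac23\xi^{3/2}},&&\tfrac\pi3<\arg\xi<\tfrac{7\pi}3 .
\end{aligned}
$$
The relative errors are $O(|\xi|^{-3/2})$ on closed subsectors, and the same holds after differentiation. Write $[1]$ for a factor $1+O(\epsilon)$. In the three respective sectors,
$$
\mp2\mathcal A=\gamma^{\pm1}e^{-h/\epsilon}[1],\qquad \mathcal B-i\mathcal A=\gamma^{\pm1}e^{h/\epsilon}[1],\qquad \mathcal B+i\mathcal A=\mp i\gamma^{\pm1}e^{-h/\epsilon}[1]. \tag{B.2}
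$$
We also use the identity
$$
\mathcal B+\mathcal A\tan(S/\epsilon)=\mathcal B-i\mathcal A+\frac{2iq}{1+q}\mathcal A=\frac{(\mathcal B-i\mathcal A)+q(\mathcal B+i\mathcal A)}{1+q}. \tag{B.3}
$$

**Top and right sides.** Here $|1+q|\ge c$. On the top side this is clear from (3.7). On the right side, combine (3.7) with $|q-1|\le Cv/\epsilon$.

By (B.1), $qe^{-2h/\epsilon}$ is exponentially small. So (B.2) and (B.3) give $P_j/F_j=[1]$ for $j=1,2$.

**Left side.** Let $\rho=(\mathcal B-i\mathcal A)/(\mathcal B+i\mathcal A)$. Then (B.2) and (B.3) give
$$
\frac{P_1}{F_1}=\frac{1+q/\rho}{1+q}\,[1],\qquad \frac{P_2}{F_2}=(1-\rho)\,[1]. \tag{B.4}
$$
The algebraic prefactors cancel in $\rho$. Hence $\rho$ is analytic in $z$ for $|z|\le2\eta$, and $|\rho|=1$ for real $z$. In this disk $\rho=\pm ie^{2h/\epsilon}[1]$, where $h$ is continued from above.

The harmonic function $\log|\rho|-2\operatorname{Re}h/\epsilon$ is therefore $O(\epsilon)$ and vanishes on the real diameter. By the interior gradient estimate, it is $O(\epsilon v)$ on the left side. Together with (B.1) and (3.7), this shows that
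$$
|\rho|,\quad |q/\rho|,\quad |q|\ \le\ e^{-cv/\epsilon}.
$$
No factor in (B.4) vanishes at $v=0$, since $q(0)=1$ and $\mathcal A(0)\mathcal B(0)\ne0$. This completes the check of condition 2.

Define $\ell$ by taking the principal logarithm of each factor. The definitions on adjacent sides agree at the corners, where they are $O(\epsilon)$, and $\ell(s_*)$ is real. So $\ell$, extended by reflection, is continuous and piecewise smooth up to both ends of the arc $\partial U\setminus\{0\}$. The inequality $|\log(1+w)|\le-\log(1-|w|)$ for $|w|<1$ gives (3.8). ∎
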